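# A short proof of the Aliste-Prieto–Jäger semiconjugacy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliste-Prieto and Jäger proved that a flow which preserves the order along a one-dimensional foliation, and stays at bounded leafwise distance from a minimal translation flow, is semiconjugate to that translation flow. We give a short, self-contained proof. Its one substantial step is to observe that a certain open set is invariant under the translation flow and misses a point, and is therefore empty. The proof uses neither the Gottschalk–Hedlund theorem nor compactness, and it needs bounded deviations along only one orbit.

## 1. The theorem

We use the setting of [2], except that $\Omega$ may be any nonempty topological space. Let $\mathbb T=\mathbb Z$ or $\mathbb R$. The data are as follows.

- A continuous $\mathbb R$-flow on $\Omega$, written $(x,a)\mapsto x+a$. In [2] it is written $x\odot a$. Its orbits are the *leaves*, which may be periodic or single points.
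- A $\mathbb T$-flow $\omega$ on $\Omega$ with $\omega_t(x+a)=\omega_t(x)+a$.
- Continuous functions $\tau_t:\Omega\to\mathbb R$, $t\in\mathbb T$, such that $\Phi_t(x)=\omega_t(x)+\tau_t(x)$ is a $\mathbb T$-flow and $\tau_{s+t}=\tau_t+\tau_s\circ\Phi_t$.

Call a function $w:\Omega\to[-\infty,\infty]$ *order-preserving* if $a\mapsto a+w(x+a)$ is nondecreasing for every $x\in\Omega$. As in [2], we assume that every $\tau_t$ is order-preserving (see also Remark 2).

Fix $\rho\in\mathbb R$. Define the *translation flow* $T$ and the *deviations* $c_t$ by
$$T_t(x)=\omega_t(x)+t\rho,\qquad c_t(x)=\tau_t(x)-t\rho .$$
Each $c_t$ is continuous and order-preserving, $c_0=0$, and
$$\Phi_t(x)=T_t(x)+c_t(x), \tag{1}$$
$$c_{s+t}(x)=c_t(x)+c_s(\Phi_t x). \tag{2}$$
The cohomological equation $\tau_t=\gamma-\gamma\circ\Phi_t+t\rho$ becomes
$$\gamma(x)=c_t(x)+\gamma(\Phi_t x)\qquad(x\in\Omega,\ t\in\mathbb T). \tag{3}$$

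**Theorem.** *Suppose that $T$ is minimal, that is, every $T$-orbit is dense. Then the following are equivalent.*

- **(a)** *Equation (3) has a bounded continuous solution.*
- **(b)** *$\Phi$ has bounded mean motion: $\sup_{t,x}|c_t(x)|<\infty$.*
- **(c)** *There is a point $p\in\Omega$ with $\sup_t|c_t(p)|<\infty$.*

*If these conditions hold, then $\sup_t c_t$ is a bounded, continuous, order-preserving solution of (3). For every bounded continuous solution $\gamma$, the map $h(x)=x+\gamma(x)$ is a semiconjugacy from $\Phi$ to $T$: it is continuous and onto, and $h\circ\Phi_t=T_t\circ h$ for all $t$.*

Take $\Omega$ compact metric, so that continuous functions are bounded, and let $\rho$ be the translation number of $\Phi$. Minimality of $T$ is then the irrationality hypothesis of [2]. The Theorem therefore contains every assertion of the main result of that paper, [2, Theorem 1.3].

## 2. Previous work and what is new

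The classical special cases are Poincaré's semiconjugacy theorem for circle homeomorphisms and the Gottschalk–Hedlund theorem [5]. The latter is the case in which every leaf is a point. Jäger and Stark [7] treated quasiperiodically forced circle homeomorphisms, and Aliste-Prieto [1] treated maps on hulls of one-dimensional quasicrystals. Related later work concerns solenoids [4] and tiling spaces [3].

The only proof of the general theorem that I know is that of Aliste-Prieto and Jäger [2]. They put $\gamma=\limsup_{t\to\infty}c_t$. The difficulty is continuity, which they obtain in five steps.

1. Choose a $\Phi$-minimal set $M$.
2. Apply the Gottschalk–Hedlund theorem to get continuity of $\gamma|_M$.
3. Deduce that $h(M)=\Omega$ and that $M$ meets every leaf with bounded gaps.
4. Introduce the endpoints of the gaps and show that $h$ collapses each gap.
5. Extend continuity from $M$ to $\Omega$ by extracting convergent subsequences of gap endpoints.

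Step 2 has a known short proof. The function $\sup_t c_t-\inf_t c_t$ is lower semicontinuous and $\Phi$-invariant, hence constant on $M$. This forces the supremum and the infimum to be continuous on $M$. The argument appears in Jäger [6, proof of Proposition 2.1], and a one-sided version is used by Su and Thieullen [10]. I take from it the idea of comparing the supremum with the infimum. That argument relies on minimality of $\Phi|_M$, so inserting it into [2] leaves steps 1, 3, 4 and 5 in place.

**What is new** is the Lemma below. It shows directly from minimality of $T$ that $\sup_t c_t-\inf_t c_t$ is constant on all of $\Omega$, although $\Phi$ need not be minimal. It replaces all five steps, including the appeal to Gottschalk–Hedlund.

With no extra work, the Lemma also removes compactness and metrizability from [2, Theorem 1.3] and adds the one-orbit criterion (c). That criterion is familiar in the Gottschalk–Hedlund setting and for quasiperiodically forced circle maps [9].

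## 3. The proof

Assume that $T$ is minimal, and put
$$u=\sup_{t\in\mathbb T}c_t,\qquad v=\inf_{t\in\mathbb T}c_t .$$
Infinite values are allowed for the moment. Since $c_0=0$, we have $v\le 0\le u$. Three further properties follow from the definition.

- $u$ is lower semicontinuous and $v$ is upper semicontinuous, because each $c_t$ is continuous.
- $u$ and $v$ are order-preserving, because suprema and infima of nondecreasing functions are nondecreasing.
- $u$ and $v$ satisfy (3): take the supremum or the infimum over $s$ in (2).

**Lemma.** *If $u(p)$ and $v(p)$ are finite, then $u(x)-v(x)\le u(p)-v(p)$ for all $x\in\Omega$.*

*Proof.* The functions $f=v-v(p)$ and $g=u-u(p)$ are order-preserving, satisfy (3), and vanish at $p$. We must show that $g\le f$. Equivalently, we must show that the set
$$U=\{\,x+a\;:\;x\in\Omega,\ a\in\mathbb R,\ f(x)<a<g(x)\,\}$$
is empty.

*$U$ is open.* For each $a$, the set $\{x: f(x)<a<g(x)\}$ is open by semicontinuity. So is its image under the homeomorphism $x\mapsto x+a$, and $U$ is the union of these images.

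*$U$ is $T$-invariant.* Suppose $f(x)<a<g(x)$ and $t\in\mathbb T$. Subtracting $c_t(x)$ and using (3) gives
$$f(\Phi_t x)<a-c_t(x)<g(\Phi_t x).$$
By (1), $T_t(x+a)=\Phi_t(x)+\bigl(a-c_t(x)\bigr)$, so this point lies in $U$.

*$U$ misses $p$.* Suppose $x+a=p$, and use order preservation. If $a\ge0$, then $g(x)\le a+g(p)=a$. If $a\le0$, then $f(x)\ge a+f(p)=a$. In neither case is $f(x)<a<g(x)$.

Thus the open set $U$ misses the whole $T$-orbit of $p$. That orbit is dense, so $U$ is empty. ∎

*Proof of the Theorem.* If $\gamma$ is a bounded solution of (3), then $|c_t|\le2\sup|\gamma|$. So (a) implies (b). Clearly (b) implies (c).

Assume (c). The Lemma and the inequalities $v\le0\le u$ show that $u$ and $v$ are bounded. Hence the Lemma applies at every point, and $u-v$ is constant. The function $u=v+\text{const}$ is therefore both lower and upper semicontinuous. So $u$ is a bounded, continuous, order-preserving solution of (3), and (a) holds.

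Finally, let $\gamma$ be any bounded continuous solution. The map $h(x)=x+\gamma(x)$ is continuous, and (1) and (3) give
$$h(\Phi_t x)=T_t(x)+c_t(x)+\gamma(\Phi_t x)=T_t(x)+\gamma(x)=T_t(h(x)).$$
Given $x$, the continuous function $a\mapsto a+\gamma(x+a)$ takes both signs because $\gamma$ is bounded. At a zero $a$ of this function, $h(x+a)=x$. So $h$ is onto. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

In [2], uniqueness of the minimal set is deduced from the analysis of gaps, which we have bypassed. We recover it here by adapting the countability argument of [2, Corollary 1.4]. We also check that our semiconjugacy is the same as theirs.

**Corollary.** *Let $\Omega$ be compact metric, let $T$ be minimal, and suppose that (a)–(c) hold. Then:*

1. *$\Phi$ has a unique minimal set.*
2. *Every continuous solution of (3) differs from $u$ by a constant, and so is order-preserving.*
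3. *$u(x)=\limsup_{t\to+\infty}c_t(x)$ for every $x\in\Omega$.*

*Proof.* 1. Let $h$ be the semiconjugacy defined by $u$. Fix $x\in\Omega$ and put $H(a)=a+u(x+a)$. This is a nondecreasing map of $\mathbb R$ onto $\mathbb R$. Its fibres are disjoint intervals, of which only countably many can have positive length. Choose $b$ whose fibre is a single point $a_0$, and put $q=x+a_0$.

If $h(y)=x+b$, then $y=x+a$ with $a=b-u(y)$. This gives $H(a)=b$, so $y=q$.

Now let $K$ be nonempty, closed and $\Phi$-invariant. Then $h(K)$ is nonempty, compact and $T$-invariant, so it equals $\Omega$. In particular it contains $x+b$, whence $q\in K$. Thus the $\Phi$-orbit closure of $q$ lies in every such $K$, and it is the unique minimal set.

2. The difference of two continuous solutions is continuous and $\Phi$-invariant. Each of its nonempty level sets therefore contains $q$, so it is constant.

3. By (3), $c_t(x)=u(x)-u(\Phi_t x)$. Taking the supremum over $t$ shows that $u$ has infimum $0$ on every $\Phi$-orbit. The set of limit points of $\Phi_t x$ as $t\to+\infty$ is nonempty and invariant, so $u$ has infimum $0$ on it as well. Since $u$ is continuous and nonnegative, $\liminf_{t\to+\infty}u(\Phi_t x)=0$. The claim follows. ∎

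**Remark 1 (the picture behind the Lemma).** We have $\Phi_t(y+b)=T_t(y)+b+c_t(y+b)$. Seen from the moving point $T_t(y)$, the $\Phi$-orbits starting on the leaf of $y$ are therefore the graphs $t\mapsto b+c_t(y+b)$, for $b\in\mathbb R$. These graphs do not cross.

The set $U$ consists of those $y$ for which some graph goes both above $u(p)$ and below $v(p)$. This cannot happen for $y=p$, because the graph with $b=0$ stays between these two levels and acts as a barrier. Minimality of $T$ extends the conclusion to every $y$.

**Remark 2 (the order hypothesis).** In [2] the order hypothesis is written without a time index on $\tau$. Requiring it for all $t$ loses nothing, since it is automatic when $\Omega$ is compact. (A similar observation is made for tiling spaces in [3].)

To see this, put $F_{t,x}(a)=a+\tau_t(x+a)$. The cocycle identity gives
$$F_{-t,\omega_t x}\bigl(F_{t,x}(a)\bigr)=a+\tau_t(x+a)+\tau_{-t}\bigl(\Phi_t(x+a)\bigr)=a .$$
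So $F_{t,x}:\mathbb R\to\mathbb R$ is continuous and injective, hence monotone. It is increasing because $\tau_t$ is bounded.

**Remark 3 (other groups).** Section 3 uses only the group structure of $\mathbb T$. The Theorem and its proof remain valid for actions of an arbitrary group, with $t\mapsto t\rho$ replaced by a homomorphism to $\mathbb R$. For the Gottschalk–Hedlund theorem over arbitrary groups, see Moulin Ollagnier and Pinchon [8].
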